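\documentclass[leqno,reqno,tbtags,a4paper]{amsart}
\usepackage{amsthm,amsmath,amssymb,mathrsfs}
\usepackage{enumitem}

\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\abs}[1]{|#1|}
\newcommand{\Norm}[2]{\|#1\|_{#2}}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Exp}{\mathbb{E}}
\newcommand{\D}{\mathscr{D}}
\newcommand{\A}{\mathscr{A}}
\newcommand{\Ker}{\mathcal{K}}
\newcommand{\Pol}{\mathcal{P}}
\newcommand{\hQ}{\widehat{Q}}

\swapnumbers\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}

\begin{document}

\title[Dyadic representation by smooth wavelets: a short proof]{A short proof of the dyadic representation theorem for smooth wavelets with compact support}
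\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hyt\"onen and Lappas represented smooth Calder\'on--Zygmund operators with vanishing paraproducts as averages of rapidly decaying series of wavelet shifts. We give a short, self-contained proof of their theorem which uses no good or bad cubes and treats all pairs of wavelets alike. Each pair is placed inside the double of a dyadic cube, and a single random digit decides whether this double is itself dyadic. The argument applies to all square integrable functions, and it reduces the $\epsilon$-loss in the decay to a logarithmic one.
\end{abstract}

\maketitle

\section{Introduction}

Hyt\"onen's proof \cite{Hyt:A2} of the $A_2$ conjecture rests on the fact that a Calder\'on--Zygmund operator is an average, over random dyadic systems, of a series of Haar shifts and paraproducts. This structural result has since been used well beyond weighted inequalities, for instance in bi-parameter analysis \cite{Mar} and in Banach space-valued estimates \cite{PS}. In the latter, the available bounds for the shifts grow exponentially with their parameters $(i,j)$, so the decay of the series matters. The Haar representation, however, does not profit from kernel smoothness of order higher than one. Hyt\"onen and Lappas \cite{HL} removed this limitation by passing to smooth wavelets. Their result is as follows; the terminology is explained in Sections \ref{sec:prelim} and \ref{sec:repr}.

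\begin{theorem}[\cite{HL}]\label{thm:main}
Let $s\geq1$ be an integer, and let $T$ be an $L^2(\R^d)$-bounded Calder\'on--Zygmund operator whose kernel $\Ker$ obeys the standard estimates up to order $s$. Assume that $T$ and $T^*$ preserve the space $\Pol_s$ of polynomials of degree at most $s-1$. Then, for every $\epsilon>0$, there are good wavelet shifts $S^{ij}_\omega$ such that
\begin{equation}\label{eq:main}
  \pair{g}{Tf}=c\big(\Norm{\Ker}{CZ_s}+\Norm{T}{L^2\to L^2}\big)\,
  \Exp_\omega\sum_{i,j=1}^\infty 2^{-(s-\epsilon)\max(i,j)}\pair{g}{S^{ij}_\omega f}
\end{equation}
for all $f,g\in C^1_c(\R^d)$. Once the wavelets are fixed, $c$ depends only on $d$, $s$ and $\epsilon$.
\end{theorem}

The proof in \cite{HL}, which is the only one known to us, follows the scheme of \cite{Hyt:expo}. It introduces good and bad cubes depending on two parameters, bounds the probability of badness, and eliminates the bad cubes from the wavelet expansion of $T$. It then finds common dyadic ancestors for the surviving pairs of cubes and divides each half of the expansion into five sums. The main complication is that a common ancestor may be much larger than the two cubes and their distance.

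The aim of this paper is to show that all these steps can be dispensed with. We place the supports of any two wavelets in the \emph{double} $\hQ=a+[0,2\ell)^d$ of a dyadic cube $Q=a+[0,\ell)^d$, where $\ell$ is comparable to the diameter of their union. This can always be done. The double need not be dyadic, but it is so with probability exactly $2^{-d}$, independently of $Q$ and of all smaller cubes. On average, we may therefore discard the doubles that are not dyadic and multiply by $2^d$. What is left is already a series of good wavelet shifts, and one estimate for $\pair{\psi_J}{T\psi_I}$ controls all of their coefficients.

The only tools are Taylor's formula, the Cauchy--Schwarz inequality and Fubini's theorem. With no additional work, we obtain \eqref{eq:main} for all $f,g\in L^2(\R^d)$, and the decay factor can be improved to $\max(i,j)2^{-s\max(i,j)}$ (Remark \ref{rem:log}).

Several ingredients have a history. Random dyadic systems are due to Nazarov, Treil and Volberg \cite{NTV}, and their use to obtain exact identities through independence goes back to \cite{Hyt:A2,Hyt:expo}. The closest antecedent of our averaging step is the notion of $k$-good cubes of Grau de la Herr\'an and Hyt\"onen \cite{GH}; see also \cite{AMV,Hyt:conv}, the latter of which proves a Haar representation for all $(f,g)\in L^p\times L^{p'}$. In these works, too, the size of the containing cube is dictated by the distance within a pair, and an event of probability $2^{-d}$ is inserted. They ask whether a cube lies deep inside its ancestor, whereas we choose the containing cube first and ask whether it is dyadic. The latter viewpoint recalls the three lattice theorem of Lerner and Nazarov \cite{LN}. Supports of smooth functions are also placed in random dyadic intervals of comparable length in \cite[Section~4.4]{OneSided}. Our coefficient estimate is a form of the classical almost diagonality of Calder\'on--Zygmund operators \cite{FTW,MC}, and the two Taylor expansions behind it also occur in \cite{HL}. Finally, Di Plinio, Wick and Williams \cite{DWW} have a continuous wavelet representation which also allows paraproducts. Its model operators are not dyadic shifts, so it is a different statement from Theorem \ref{thm:main}.

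Section \ref{sec:prelim} contains the definitions and two elementary lemmas. In Section \ref{sec:repr} we state the theorem precisely and derive the random expansion. In Section \ref{sec:est} we estimate its coefficients and conclude.

\subsection*{Notation}
Distances and diameters in $\R^d$ are measured in the $\ell^\infty$ norm $\abs{\cdot}$. A cube $I$ has centre $c_I$ and sidelength $\ell(I)$, and $mI$ is its concentric dilate by the factor $m$. We put $\pair{g}{f}=\int gf$ and let $T^*$ be the adjoint for this pairing. Constants implied by $\lesssim$ depend only on $d$, $s$ and the wavelets; in particular, they do not depend on $\epsilon$ or $\omega$.

\section{Preliminaries}\label{sec:prelim}

\subsection{Random dyadic systems; doubled cubes}

Let $\omega=(\omega_n)_{n\in\Z}$ be a sequence of independent digits, each uniformly distributed on $\{0,1\}^d$, and let $\Exp_\omega$ be the corresponding expectation. For $k\in\Z$, set
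\begin{equation*}
  x_k(\omega):=\sum_{n>k}2^{-n}\omega_n,\qquad
  \D^\omega_k:=\big\{2^{-k}([0,1)^d+l)+x_k(\omega):l\in\Z^d\big\}.
\end{equation*}
The random dyadic system is $\D^\omega:=\bigcup_k\D^\omega_k$, and $\D^0$ is the standard one. For $n\geq k$ we have $x_k(\omega)-x_n(\omega)\in2^{-n}\Z^d$, and hence
\begin{equation}\label{eq:translate}
  \D^\omega_n=\{I+x_k(\omega):I\in\D^0_n\}\qquad\text{for all }n\geq k.
\end{equation}

The \emph{double} of $Q=a+[0,\ell)^d\in\D^\omega$ is $\hQ:=a+[0,2\ell)^d$. It is a union of $2^d$ cubes of $\D^\omega$ of sidelength $\ell$. Every $K\in\D^\omega$ is the double of exactly one $Q\in\D^\omega$, namely of the child at its lower corner.

\begin{lemma}\label{lem:digit}
Fix $Q_0\in\D^0_k$ and let $Q=Q_0+x_k(\omega)$. The event $\{\hQ\in\D^\omega\}$ has probability $2^{-d}$ and is independent of $x_k(\omega)$.
\end{lemma}

\begin{proof}
Write $Q_0=2^{-k}([0,1)^d+l)$. The lower corner of $\hQ$ is $2^{-k}l+x_k(\omega)$, while the lower corners of the cubes in $\D^\omega_{k-1}$ form the set $2^{-k}(2\Z^d+\omega_k)+x_k(\omega)$. So the event is $\{\omega_k\equiv l\bmod 2\}$, and $x_k(\omega)$ does not involve $\omega_k$.
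\end{proof}

\subsection{Wavelet functions}

Given real functions $\psi^\eta$, $\eta\in\{0,1\}^d\setminus\{0\}$, and a cube $I=a+[0,\ell)^d$, let $\psi^\eta_I(x):=\abs{I}^{-1/2}\psi^\eta((x-a)/\ell)$. We make the same assumptions as \cite{HL}.

\begin{definition}\label{def:wavelets}
The $\psi^\eta$ are \emph{wavelets of order $s$} if, for some $m\geq1$,
\begin{enumerate}[label=(\roman*)]
  \item for each $\omega$, the functions $\psi_I^\eta$ with $I\in\D^\omega$ form an orthonormal basis of $L^2(\R^d)$;
  \item $\supp\psi^\eta_I\subseteq mI$;
  \item $\abs{\partial^\alpha\psi^\eta_I}\lesssim\ell(I)^{-\abs{\alpha}}\abs{I}^{-1/2}$ for $\abs{\alpha}\leq s$;
  \item $\int P\psi^\eta_I=0$ for all $P\in\Pol_s$.
\end{enumerate}
\end{definition}

Such wavelets exist for every $s$ by Daubechies' construction \cite{Dau,Mey}.\footnote{Property (i) for $\D^0$ implies it for every $\D^\omega$. Orthonormality follows from \eqref{eq:translate}. For $f\in L^1\cap L^2$, \eqref{eq:translate} also shows that the cubes of sidelength at most $2^{-k}$ capture all of $\Norm{f}{2}^2$ except for $\sum_{I\in\D^0,\,\ell(I)>2^{-k}}\abs{\pair{f(\cdot+x_k(\omega))}{\psi_I}}^2\lesssim2^{kd}\Norm{f}{1}^2$, which tends to $0$ as $k\to-\infty$.}
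We fix them and suppress $\eta$, so that each sum over cubes includes a sum over this index. By (ii) and (iii), $\Norm{\psi_I}{1}\lesssim\abs{I}^{1/2}$.

\subsection{Wavelet shifts}

A \emph{wavelet shift} with parameters $(i,j)$ on $\D^\omega$ is an operator
\begin{equation*}
  Sf=\sum_{K\in\D^\omega}\sum_{I,J\subseteq K}^{(i,j)}a_{IJK}\pair{f}{\psi_I}\psi_J,
  \qquad\abs{a_{IJK}}\leq\frac{\sqrt{\abs{I}\abs{J}}}{\abs{K}},
\end{equation*}
where the superscript restricts the sum to $I,J\in\D^\omega$ with $\ell(I)=2^{-i}\ell(K)$ and $\ell(J)=2^{-j}\ell(K)$. Following \cite{HL}, we call $S$ \emph{good} if $mI\cup mJ\subseteq K$ whenever $a_{IJK}\neq0$.

The next lemma will justify all our rearrangements of series. Since every dyadic cube is a double, it also shows that shifts with $i,j\geq1$ are well defined and uniformly bounded on $L^2(\R^d)$.

\begin{lemma}\label{lem:CS}
For $i,j\geq1$ and $f,g\in L^2(\R^d)$,
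\begin{equation*}
  \sum_{Q\in\D^\omega}\sum_{I,J\subseteq\hQ}^{(i,j)}\frac{\sqrt{\abs{I}\abs{J}}}{\abs{\hQ}}
  \abs{\pair{f}{\psi_I}\pair{g}{\psi_J}}\lesssim\Norm{f}{2}\Norm{g}{2}.
\end{equation*}
\end{lemma}

\begin{proof}
The inner sum involves $\abs{\hQ}/\abs{I}$ cubes $I$ and $\abs{\hQ}/\abs{J}$ cubes $J$. By Cauchy--Schwarz, it is at most a constant times
\begin{equation*}
  \Big(\sum_{\substack{I\subseteq\hQ\\ \ell(I)=2^{-i}\ell(\hQ)}}\abs{\pair{f}{\psi_I}}^2\Big)^{1/2}
  \Big(\sum_{\substack{J\subseteq\hQ\\ \ell(J)=2^{-j}\ell(\hQ)}}\abs{\pair{g}{\psi_J}}^2\Big)^{1/2}.
\end{equation*}
Each $I$, and each $J$, occurs here for exactly $2^d$ cubes $Q$. Now use Cauchy--Schwarz in $Q$, and then Bessel's inequality.
\end{proof}

\section{The representation theorem and the random expansion}\label{sec:repr}

Let $T$ be bounded on $L^2(\R^d)$, with $Tf(x)=\int\Ker(x,y)f(y)\ud y$ for almost every $x\notin\supp f$ whenever $f$ is bounded and compactly supported. We assume that $\Ker$ is $s$ times differentiable off the diagonal, and that
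\begin{equation}\label{eq:kernel}
  \abs{\partial^\alpha\Ker(x,y)}\leq\Norm{\Ker}{CZ_s}\abs{x-y}^{-d-\abs{\alpha}},\qquad x\neq y,\quad\abs{\alpha}\leq s,
\end{equation}
where the derivatives may fall on either variable. We abbreviate
\begin{equation*}
  N:=\Norm{\Ker}{CZ_s}+\Norm{T}{L^2\to L^2}.
\end{equation*}

Suppose that $\psi$ is bounded, supported in $\{y:\abs{y-y_0}\leq R\}$, and orthogonal to $\Pol_s$. Let $\abs{x-y_0}\geq2R$. In the integral for $T\psi(x)$, we may subtract from $\Ker(x,\cdot)$ its Taylor polynomial of degree $s-1$ at $y_0$. The segment from $y_0$ to $y\in\supp\psi$ stays at distance at least $\frac12\abs{x-y_0}$ from $x$, so \eqref{eq:kernel} bounds the remainder and gives
\begin{equation}\label{eq:tail}
  \abs{T\psi(x)}\lesssim N\frac{R^s\Norm{\psi}{1}}{\abs{x-y_0}^{d+s}}
  \qquad\text{for a.e. }x\text{ with }\abs{x-y_0}\geq2R.
\end{equation}
As $T\psi\in L^2(\R^d)$, it follows that $P\cdot T\psi$ is integrable for every $P\in\Pol_s$. The same applies to $T^*$. As in \cite{HL}, the hypothesis that $T$ and $T^*$ preserve $\Pol_s$ means that
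\begin{equation}\label{eq:cancel}
  \int P\cdot T\psi=\int P\cdot T^*\psi=0
\end{equation}
for all $P\in\Pol_s$ and all $\psi\in C^s_c(\R^d)$ orthogonal to $\Pol_s$. In particular, \eqref{eq:cancel} holds for the wavelets.\footnote{If their derivatives of order $s$ are only bounded, mollify them and pass to the limit, using \eqref{eq:tail} and the $L^2$-boundedness of $T$.}

We prove Theorem \ref{thm:main} in the following form.

\begin{theorem}\label{thm:precise}
Let $T$ be as above and satisfy \eqref{eq:kernel} and \eqref{eq:cancel}. Fix wavelets of order $s$, and let $\epsilon>0$. Then there are good wavelet shifts $S^{ij}_\omega$ with parameters $(i,j)$ on $\D^\omega$ such that \eqref{eq:main} holds, with absolute convergence, for all $f,g\in L^2(\R^d)$. The constant $c$ depends only on $d$, $s$, $\epsilon$ and the wavelets.
\end{theorem}

We first sort the pairs of cubes. For $I,J\in\D^\omega$, let
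\begin{equation*}
  \Delta=\Delta(I,J):=\diam(mI\cup mJ),
\end{equation*}
and let $z\in\R^d$ be the coordinatewise infimum of the set $mI\cup mJ$. We \emph{attach} $(I,J)$ to the unique $Q\in\D^\omega$ with
\begin{equation}\label{eq:attach}
  z\in Q,\qquad\Delta\leq\ell(Q)<2\Delta.
\end{equation}
Then
\begin{equation}\label{eq:inside}
  mI\cup mJ\subseteq z+[0,\Delta]^d\subseteq\hQ,\qquad
  \ell(I),\ell(J)\leq\ell(Q),\qquad\ell(\hQ)<4\Delta.
\end{equation}
Let $\A^{ij}(Q)$ be the set of pairs attached to $Q$ with $\ell(I)=2^{-i}\ell(\hQ)$ and $\ell(J)=2^{-j}\ell(\hQ)$. By \eqref{eq:inside}, these sets are finite, and they partition $\D^\omega\times\D^\omega$ as $Q$ ranges over $\D^\omega$ and $i,j\geq1$.

\begin{proposition}\label{prop:expansion}
Let $T$ be any bounded operator on $L^2(\R^d)$, and let $\lambda_n>0$ satisfy $\sum_{n\geq1}n\lambda_n<\infty$. Suppose that, for all $\omega$, all $Q\in\D^\omega$ and all $i,j\geq1$,
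\begin{equation}\label{eq:size}
  \abs{\pair{\psi_J}{T\psi_I}}\leq\lambda_{\max(i,j)}\frac{\sqrt{\abs{I}\abs{J}}}{\abs{\hQ}},
  \qquad(I,J)\in\A^{ij}(Q).
\end{equation}
Then
\begin{equation*}
  S^{ij}_\omega f:=\sum_{Q\in\D^\omega:\,\hQ\in\D^\omega}\ \sum_{(I,J)\in\A^{ij}(Q)}
  \frac{\pair{\psi_J}{T\psi_I}}{\lambda_{\max(i,j)}}\pair{f}{\psi_I}\psi_J
\end{equation*}
is a good wavelet shift with parameters $(i,j)$, and for all $f,g\in L^2(\R^d)$,
\begin{equation*}
  \pair{g}{Tf}=2^d\,\Exp_\omega\sum_{i,j=1}^\infty\lambda_{\max(i,j)}\pair{g}{S^{ij}_\omega f}.
\end{equation*}
\end{proposition}

\begin{proof}
The first claim is immediate from \eqref{eq:inside} and \eqref{eq:size}, with $K=\hQ$. For the second, expand $f$ and $g$ in the wavelet basis of $\D^\omega$ to get
\begin{equation}\label{eq:expand}
  \pair{g}{Tf}=\sum_{i,j=1}^\infty\sum_{Q\in\D^\omega}B^{ij}_Q,\qquad
  B^{ij}_Q:=\sum_{(I,J)\in\A^{ij}(Q)}\pair{g}{\psi_J}\pair{\psi_J}{T\psi_I}\pair{f}{\psi_I}.
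\end{equation}
By \eqref{eq:size} and Lemma \ref{lem:CS}, the sum of the absolute values of all the terms is $\lesssim\sum_nn\lambda_n\Norm{f}{2}\Norm{g}{2}$, uniformly in $\omega$. This justifies the grouping in \eqref{eq:expand}, as well as the exchange of sums and expectations below.

Fix $Q_0\in\D^0_k$ and let $Q=Q_0+x_k(\omega)$. The rule \eqref{eq:attach} is translation invariant, and the cubes attached to $Q$ are no larger than $Q$. So by \eqref{eq:translate}, the set $\A^{ij}(Q)$ is the translate by $x_k(\omega)$ of the corresponding finite set $\A^{ij}(Q_0)$ in the standard system. Thus $B^{ij}_Q$ is a function of $x_k(\omega)$ alone, and a continuous one, since translation is continuous in $L^2(\R^d)$. Lemma \ref{lem:digit} now gives
\begin{equation*}
  \Exp_\omega B^{ij}_Q=2^d\,\Exp_\omega\big[1_{\{\hQ\in\D^\omega\}}B^{ij}_Q\big].
\end{equation*}
Sum this over $Q_0\in\D^0$ and $i,j\geq1$. The left side becomes $\pair{g}{Tf}$ by \eqref{eq:expand}, and the right side becomes the asserted series.
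\end{proof}

\section{The estimate for the coefficients}\label{sec:est}

\subsection{Almost diagonality}

The following bound involves no dyadic structure.

\begin{lemma}\label{lem:matrix}
Let $T$ be as in Theorem \ref{thm:precise}, and let $0<\epsilon<1$. For any two cubes $I,J$, with $\Delta=\Delta(I,J)$,
\begin{equation*}
  \abs{\pair{\psi_J}{T\psi_I}}\lesssim\frac{N}{\epsilon}\,\frac{\sqrt{\abs{I}\abs{J}}}{\Delta^d}
  \Big(\frac{\min(\ell(I),\ell(J))}{\Delta}\Big)^{s-\epsilon}.
\end{equation*}
\end{lemma}

\begin{proof}
The hypotheses are the same for $T$ and $T^*$, so we may assume that $\ell(I)\leq\ell(J)$. Put $h:=T\psi_I$ and $\sigma:=s-\epsilon$. We have $\Norm{h}{2}\leq N$, and by \eqref{eq:tail},
\begin{equation}\label{eq:h}
  \abs{h(x)}\lesssim N\abs{I}^{1/2}\frac{\ell(I)^s}{\abs{x-c_I}^{d+s}},\qquad\abs{x-c_I}\geq m\ell(I).
\end{equation}

Suppose first that $\Delta\geq4m\ell(J)$. For $x\in mJ$, we have $\Delta\leq\abs{x-c_I}+2m\ell(J)$, and so $\abs{x-c_I}\geq\Delta/2\geq m\ell(I)$. Integrating \eqref{eq:h} against $\abs{\psi_J}$ gives the bound $N\sqrt{\abs{I}\abs{J}}\,\ell(I)^s\Delta^{-d-s}$, which suffices because $\ell(I)\leq\Delta$.

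Now let $\Delta<4m\ell(J)$, and let $P\in\Pol_s$ be the Taylor polynomial of degree $s-1$ of $\psi_J$ at $c_I$. Write $t=\abs{x-c_I}/\ell(J)$. By Definition \ref{def:wavelets}(iii),
\begin{equation*}
  \abs{\psi_J(x)-P(x)}\lesssim\abs{J}^{-1/2}\min(t^s,t^{s-1})\leq\abs{J}^{-1/2}t^\sigma.
\end{equation*}
Here we used Taylor's formula for $t\leq1$, and estimated $\psi_J$ and the terms of $P$ separately for $t>1$. Since $\int Ph=0$ by \eqref{eq:cancel}, we obtain
\begin{equation*}
  \abs{\pair{\psi_J}{h}}=\abs{\pair{\psi_J-P}{h}}
  \lesssim\frac{1}{\abs{J}^{1/2}\ell(J)^{\sigma}}\int\abs{x-c_I}^\sigma\abs{h(x)}\ud x.
\end{equation*}
By Cauchy--Schwarz on $\{\abs{x-c_I}<m\ell(I)\}$ and by \eqref{eq:h} on its complement,
\begin{equation*}
  \int\abs{x-c_I}^\sigma\abs{h(x)}\ud x
  \lesssim N\abs{I}^{1/2}\Big(\ell(I)^\sigma+\ell(I)^s\int_{\ell(I)}^\infty\frac{\ud r}{r^{1+\epsilon}}\Big)
  \lesssim\frac{N}{\epsilon}\abs{I}^{1/2}\ell(I)^\sigma.
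\end{equation*}
Hence $\abs{\pair{\psi_J}{h}}\lesssim\epsilon^{-1}N\sqrt{\abs{I}\abs{J}}\,\ell(I)^\sigma\ell(J)^{-d-\sigma}$, and the claim follows from $\ell(J)>\Delta/(4m)$.
\end{proof}

\subsection{Synthesis}

\begin{proof}[Proof of Theorem \ref{thm:precise}]
We may assume that $N>0$. We may also assume that $\epsilon<1$, since a good shift remains one when multiplied by a number in $(0,1]$.

Let $(I,J)\in\A^{ij}(Q)$ and $n=\max(i,j)$. Then $\min(\ell(I),\ell(J))=2^{-n}\ell(\hQ)$, and $\Delta>\ell(\hQ)/4$ by \eqref{eq:inside}. So Lemma \ref{lem:matrix} gives \eqref{eq:size} with
\begin{equation*}
  \lambda_n=C\epsilon^{-1}N\,2^{-(s-\epsilon)n},
\end{equation*}
where $C$ depends only on $d$, $s$ and the wavelets. As $s-\epsilon>0$, Proposition \ref{prop:expansion} applies and yields \eqref{eq:main} with $c=2^dC/\epsilon$.
\end{proof}

\begin{remark}\label{rem:log}
The sets $\A^{ij}(Q)$ do not depend on $\epsilon$. For the pairs with $\max(i,j)=n$, we may therefore apply Lemma \ref{lem:matrix} with $\epsilon=1/(2n)$, which gives \eqref{eq:size} with $\lambda_n=3CN\,n2^{-sn}$. With the shifts normalized accordingly, Proposition \ref{prop:expansion} then shows that
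\begin{equation*}
  \pair{g}{Tf}=c\,N\,\Exp_\omega\sum_{i,j=1}^\infty\max(i,j)\,2^{-s\max(i,j)}\pair{g}{S^{ij}_\omega f},
  \qquad f,g\in L^2(\R^d),
\end{equation*}
where $c$ depends only on $d$, $s$ and the wavelets.
\end{remark}

\end{document}
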